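\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[A short proof of stability of planar rarefaction wave]{A short proof of the stability of planar rarefaction wave for 3D full compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Wang and Wang that planar rarefaction waves of arbitrary strength are time-asymptotically stable for the Navier--Stokes--Fourier system on $\mathbb R\times\mathbb T^2$. Besides the relative entropy inequality, the proof uses a single damping inequality for the second derivatives. It comes from a scalar damped transport equation, all of whose source terms are controlled by one interpolation. No energy estimate of first order is needed.
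\end{abstract}

\maketitle

\section{Introduction}

A viscous, heat-conducting gas in $\Omega=\mathbb R\times\mathbb T^2$, $\mathbb T=\mathbb R/\mathbb Z$, with density $\rho$, velocity $u$ and temperature $\theta$, obeys the Navier--Stokes--Fourier system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na p=\dv\mathcal T,\\
(\rho E)_t+\dv(\rho Eu+pu)=\kappa\Delta\theta+\dv(\mathcal Tu).
\end{cases}
\end{equation}
Here $\mathcal T=\mu(\na u+(\na u)^t)+\lambda\dv u\,\mathbb I$, and the constants satisfy $\mu>0$, $2\mu+3\lambda\ge0$, $\kappa>0$. The gas is ideal and polytropic: with $R>0$, $\gamma>1$ and $c_v=R/(\gamma-1)$, its pressure, total energy, entropy and sound speed are
\[
p=R\rho\theta,\qquad E=c_v\theta+\tfrac12|u|^2,\qquad S=c_v\ln\theta-R\ln\rho,\qquad c=\sqrt{\gamma R\theta}.
\]
We write $V=(\rho,u,\theta)$ and prescribe
\begin{equation}\label{data}
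V(x,0)=V_0(x),\qquad V(x,t)\to V_\pm=(\rho_\pm,(u_{1\pm},0,0),\theta_\pm)\quad\text{as }x_1\to\pm\infty,
\end{equation}
where $\rho_\pm,\theta_\pm>0$ and the Riemann problem for the Euler equations with end states $V_\pm$ is solved by a rarefaction wave.

In one space dimension, the stability of such waves is due to Matsumura and Nishihara \cite{MN86,MN92} for isentropic flow, and to Liu and Xin \cite{LX} and Nishihara, Yang and Zhao \cite{NYZ} for the full system. In several dimensions, Xin \cite{Xin} treated scalar equations, Hokari and Matsumura \cite{HM} a system with artificial viscosity, and Li and Wang \cite{LW} isentropic flow on $\mathbb R\times\mathbb T$. The problem \eqref{ns}--\eqref{data} was settled by Li, Wang and Wang \cite{LWW}. Later, Huang, Xu and Yuan \cite{HXY} allowed periodic perturbations of weak isentropic waves. Recently Duan, Huang, Li and Xu \cite{DHLX} obtained stability and decay rates in $\mathbb R^3$ for weak waves and localized perturbations of zero mass. We know of no proof of the theorem of \cite{LWW} other than the original one.

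That proof consists of five energy estimates: one for the perturbation, two for its first derivatives and two for its second derivatives. The four derivative estimates are coupled through $\na^3u$, and each has its own list of error integrals. In the present paper they are replaced by one differential inequality. Let $\bar u$ be the velocity of the wave and $\nu=2\mu+\lambda$. The scalar
\[
g=\frac{\nu}{\rho}\,\Delta\ln\rho+\dv(u-\bar u)
\]
solves a transport equation with damping rate $p/\nu$. Since we use $\ln\rho$, no term $|\na\rho|^2$ occurs in it: \emph{every nonlinear term has a derivative of $u$ or $\theta$ as a factor}. The same holds for the differentiated equations of $u$ and $\theta$. All these terms are therefore bounded by the one norm $\|\na(u,\theta)\|_{W^{1,4}}$, which interpolation places between the entropy dissipation and $\|\na^3(u,\theta)\|_{L^2}$. So the first derivatives need no energy estimate and $\na\rho$ needs no dissipation. From the expansion of the wave we use only a sign. The convergence as $t\to\infty$ is read off from the same inequality.

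The ingredients have a history. The profile and the decay of its second derivative come from \cite{MN92}. The relative entropy is the usual one, also used in \cite{LWW}; for the sign of the term produced by the wave see \cite{NYZ,FKV,MLWW}. Combining the velocity with a derivative of the density goes back to Kanel' \cite{Ka}, and $g$ is a local variant of Hoff's effective viscous flux \cite{Ho} and Haspot's effective velocity \cite{Ha}. The cancellation behind its equation is the one used under the integral sign in \cite{LW,LWW}. Controlling a high norm by a low one through a damping inequality is familiar from the work of Mascia and Zumbrun \cite{MZ} on shocks. Our contribution is to arrange these ideas so that the intermediate estimates disappear.

We now describe the wave, taking the third family as in \cite{LWW}. Put $w_\pm=u_{1\pm}+c_\pm$. Let $\mathcal R(w)$ be the state given by
\begin{equation}\label{curve}
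u=\Big(u_{1+}+\frac{2(w-w_+)}{\gamma+1},0,0\Big),\qquad
c=c_++\frac{\gamma-1}{\gamma+1}(w-w_+),\qquad S=S_+ .
\end{equation}
It has $u_1+c=w$ and the same 3-Riemann invariants as $V_+$. The relation $V_-\in R_3(V_+)$ means that $w_-<w_+$ and $V_-=\mathcal R(w_-)$. Fix $q\ge2$, and for $\ve>0$ let $\bar w$ solve
\begin{equation}\label{burgers}
\bar w_t+\bar w\bar w_{x_1}=0,\qquad
\bar w(x_1,0)=\frac{w_++w_-}2+\delta\int_0^{\ve x_1}b(y)\,dy,\qquad b(y)=(1+y^2)^{-q},
\end{equation}
where $\delta=(w_+-w_-)/\int_{\mathbb R}b$. The smooth planar rarefaction wave is the solution
\begin{equation}\label{wave}
\bar V(x,t)=(\bar\rho,\bar u,\bar\theta)(x_1,t)=\mathcal R\big(\bar w(x_1,1+t)\big)
\end{equation}
of the Euler equations. A bar always denotes evaluation at $\bar V$.

\begin{theorem}[Li--Wang--Wang]\label{thm}
Let $V_-\in R_3(V_+)$, with no restriction on $|V_+-V_-|$. There is $\ve_0>0$ such that, if
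\[
\ve+\|V_0-\bar V(\cdot,0)\|_{H^2(\Omega)}\le\ve_0,
\]
then \eqref{ns}--\eqref{data} has a unique global solution with
\begin{equation}\label{class}
\begin{cases}
V-\bar V\in C([0,\infty);L^2),\qquad \na V\in C([0,\infty);H^1),\\
\na^2\rho\in L^2(0,\infty;L^2),\qquad \na^2(u,\theta)\in L^2(0,\infty;H^1),
\end{cases}
\end{equation}
and
\begin{equation}\label{limit}
\lim_{t\to\infty}\sup_{x\in\Omega}|V(x,t)-\bar V(x,t)|=0.
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
All constants depend only on $\mu,\lambda,\kappa,R,\gamma,q,V_+$ and a positive lower bound for $\rho_-$. The last dependence is implicit in \cite{LWW} and cannot be dropped, since otherwise the hypothesis would admit negative initial densities.
\end{remark}

\begin{remark}
By \cite{MN92}, the difference between $\bar V$ and the centered rarefaction fan tends to zero uniformly as $t\to\infty$. Hence \eqref{limit} also holds with the fan in place of $\bar V$.
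\end{remark}

Section \ref{s2} contains the properties of $\bar V$, Section \ref{s3} the a priori estimates, and Section \ref{s4} the proof of Theorem \ref{thm}. The standard local existence argument, which \cite{LWW} omits, is recalled in an appendix.

\section{Rarefaction wave}\label{s2}

From now on $0<\ve\le1$. Set $r(t)=\delta\ve^{3/2}(1+\delta\ve t)^{-1-1/(8q)}$. Since $\delta$ is bounded in terms of $V_+$,
\begin{equation}\label{r}
r(t)\le C\ve^{3/2},\qquad \lim_{t\to\infty}r(t)=0,\qquad \int_0^\infty r\,dt=8q\,\ve^{1/2}.
\end{equation}

\begin{lemma}\label{profile}
The function $a=\pa_1\bar u_1$ is positive, and
\begin{gather}
\bar V_t=-(\bar u_1+\bar c)\,\pa_1\bar V,\qquad
\pa_1\bar p=\bar\rho\,\bar c\,a,\qquad \pa_1\bar\theta=\frac{\bar c\,a}{\gamma c_v},\label{rel}\\
\|\pa_1^2\bar V(t)\|_{L^2(\mathbb R)}+\|\pa_1\bar V(t)\|_{L^4(\mathbb R)}^2\le Cr(t).\label{decay}
\end{gather}
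Moreover, $\pa_1\bar V$ is bounded in every $H^k(\mathbb R)$, uniformly in $t$.
\end{lemma}

\begin{proof}
The identities \eqref{rel} follow by differentiating \eqref{curve} and \eqref{wave}. Let $x_0$ be the foot of the characteristic of \eqref{burgers} through $(x_1,t)$. Put $y=\ve x_0$, $\tau=\delta\ve t$ and $J=\pa x_1/\pa x_0=1+\tau b(y)$. Then
\[
\bar w_{x_1}=\delta\ve\,b/J>0,\qquad \bar w_{x_1x_1}=\delta\ve^2\,b'/J^3,\qquad dx_1=\ve^{-1}J\,dy,
\]
so $a>0$. We have $J\ge1$, $b/J\le(1+\tau)^{-1}$ and $(b')^2\le4q^2b^{2+1/(4q)}(1+y^2)^{-3/4}$. Hence
\begin{align*}
\|\bar w_{x_1x_1}\|_{L^2}^2&=\delta^2\ve^3\int (b')^2J^{-5}dy\le C\delta^2\ve^3(1+\tau)^{-2-1/(4q)}=Cr^2,\\
\|\bar w_{x_1}\|_{L^4}^4&=\delta^4\ve^3\int b^4J^{-3}dy\le C\delta^4\ve^3(1+\tau)^{-3}\le Cr^2 .
\end{align*}
The chain rule and $r(1+t)\le r(t)$ give \eqref{decay}. Finally, $|b^{(k)}|\le C_kb$ implies $|\pa_1^k\bar w|\le C_k\bar w_{x_1}$ for $k\ge1$, and $\bar w_{x_1}$ is bounded in $L^1\cap L^\infty$.
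\end{proof}

\noindent\textbf{Notation.} Norms and integrals are now over $\Omega$, and $\|\cdot\|=\|\cdot\|_{L^2}$. The letters $C$ (large) and $\alpha$ (small) denote positive constants as in Remark \ref{rem}; they do not depend on $\ve$ or on time. Repeated indices are summed. We use the embeddings $H^1\subset L^6$ and $H^2\subset W^{1,4}\subset L^\infty$. For bounded $f$ with $\na f\in H^1$ we also use
\begin{equation}\label{calc}
\|\na^2f\|=\|\Delta f\|,\qquad \|\na f\|_{L^4}^2\le C\|f\|_{L^\infty}\|\na^2f\|.
\end{equation}
Both follow by integration by parts, the second from $\int|\na f|^4=-\int f\dv(|\na f|^2\na f)$.

\section{A Priori Estimates}\label{s3}

Write
\[
U=V-\bar V=(\phi,\psi,\zeta),\qquad v=(u,\theta),\qquad W=v-\bar v=(\psi,\zeta),\qquad\sigma=\ln\rho .
\]
Let $X(0,T)$ be the set of $U\in C([0,T];H^2)$ with $W\in L^2(0,T;H^3)$. With $D_t=\pa_t+u\cdot\na$, $Lu=\mu\Delta u+(\mu+\lambda)\na\dv u$ and $Q=\mathcal T:\na u$, the system \eqref{ns} becomes
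\begin{equation}\label{sys}
\begin{cases}
D_t\sigma+\dv u=0,\\
D_tu+R\theta\na\sigma+R\na\theta=\rho^{-1}Lu,\\
c_vD_t\theta+R\theta\dv u=\rho^{-1}(\kappa\Delta\theta+Q).
\end{cases}
\end{equation}
The left side of the last equation equals $\theta D_tS$. Note that $\mu+\lambda>0$, and that $\frac{d}{dt}\int\rho f=\int\rho D_tf$ by conservation of mass.

\begin{proposition}\label{apriori}
There are $\chi\in(0,1]$ and $C_*>0$ with the following property. If $V$ solves \eqref{sys}, $U\in X(0,T)$ and $\sup_{[0,T]}\|U\|_{H^2}\le\chi$, then
\begin{equation}\label{main}
\sup_{[0,T]}\|U\|_{H^2}^2+\int_0^T\big(\|\na W\|^2+\|\na^2V\|^2+\|\na^3v\|^2\big)dt
\le C_*\big(\|U(0)\|_{H^2}^2+\ve^{1/2}\big).
\end{equation}
\end{proposition}

We work under these hypotheses for the rest of the section. First take $\chi$ so small that $|\phi|\le\rho_-/2$ and $|\zeta|\le\theta_-/2$. Since $\bar\rho\ge\rho_-$ and $\bar\theta\ge\theta_-$, the state $V$ stays in a fixed compact set of positive states, and $\theta/\bar\theta,\ \bar\rho/\rho\in[\frac12,2]$. We shall decrease $\chi$ only once more, in the next proof.

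\begin{lemma}\label{entropy}
If $\chi$ is small enough, then
\[
\sup_{[0,T]}\|U\|^2+\int_0^T\|\na W\|^2dt\le C\big(\|U(0)\|^2+\ve^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The relative entropy per unit mass is
\[
h=\tfrac12|\psi|^2+c_v\zeta+\bar p\Big(\frac1\rho-\frac1{\bar\rho}\Big)-\bar\theta(S-\bar S)
=\tfrac12|\psi|^2+c_v\bar\theta\,\Psi\Big(\frac\theta{\bar\theta}\Big)+R\bar\theta\,\Psi\Big(\frac{\bar\rho}\rho\Big),
\]
where $\Psi(s)=s-1-\ln s$. It is comparable to $|U|^2$. Put
\[
z=\frac{S-\bar S}{\gamma c_v}=\frac1\gamma\ln\frac\theta{\bar\theta}+\frac{\gamma-1}\gamma\ln\frac{\bar\rho}\rho\ \ge-1 .
\]
Apply $D_t$ to the first expression for $h$. The Gibbs relation $c_vD_t\theta+pD_t(1/\rho)=\theta D_tS$ holds for $V$ and also for $\bar V$, whose entropy is constant. Therefore
\[
\rho D_th=\rho\psi\cdot D_t\psi+\rho\zeta D_tS-(p-\bar p)\dv u+\Big(1-\frac\rho{\bar\rho}\Big)D_t\bar p-\gamma c_v\rho zD_t\bar\theta .
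\]
Into this we substitute $\rho D_t\psi=Lu-\na p-\rho D_t\bar u$ and $\rho\theta D_tS=\kappa\Delta\theta+Q$, together with two consequences of \eqref{rel}:
\begin{gather*}
D_t(\bar u_1,\bar p,\bar\theta)=a(\psi_1-\bar c)\Big(1,\ \bar\rho\bar c,\ \frac{\bar c}{\gamma c_v}\Big),\\
\psi\cdot\na p+(p-\bar p)\dv u=\dv\big((p-\bar p)\psi\big)+a(\bar\rho\bar c\,\psi_1+p-\bar p).
\end{gather*}
The result is
\begin{equation}\label{id}
\rho D_th+\dv\big((p-\bar p)\psi\big)+aG=\psi\cdot Lu+\frac\zeta\theta(\kappa\Delta\theta+Q),
\end{equation}
where
\begin{align*}
G&=\bar\rho\bar c\,\psi_1+p-\bar p+(\psi_1-\bar c)(\rho\psi_1+\bar c\phi+\rho\bar cz)\\
&=\rho\Big[\psi_1^2+\bar cz\psi_1+\bar c^2\Big(\frac1\gamma\frac\theta{\bar\theta}+\frac{\gamma-1}\gamma\frac{\bar\rho}\rho-1-z\Big)\Big].
\end{align*}
By convexity of the exponential, the last parenthesis is at least $e^z-1-z$, which is at least $z^2/4$ for $z\ge-1$. Thus $G\ge\rho(\psi_1+\bar cz/2)^2\ge0$, and $aG\ge0$. Integrating \eqref{id} gives
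\[
\frac d{dt}\int\rho h+\mu\|\na\psi\|^2+\kappa\int\frac{|\na\zeta|^2}\theta
\le\int\Big[\psi\cdot L\bar u+\frac{\kappa\zeta}{\theta^2}\na\zeta\cdot\na\theta+\frac\zeta\theta(\kappa\Delta\bar\theta+Q)\Big].
\]
The integrand on the right is at most $C|U|(|\na W|^2+|\na\bar V|^2+|\na^2\bar V|)$. By \eqref{decay}, its integral is at most $C\chi\|\na W\|^2+Cr$. For small $\chi$ the first term is absorbed on the left. Now integrate in time and use \eqref{r}.
\end{proof}

All nonlinear terms in the second-order estimate will be pointwise $O(N)$, where
\[
N=|\na v|\big(|\na V|+|\na V|^2+|\na^2V|\big)+|\na V|\,|\na^2v| .
\]
The next lemma disposes of them, and of the lower-order linear terms, at once.

\begin{lemma}\label{interp}
Let $K^2=\|N\|^2+\|\na^2v\|^2+\|\na W\|^2+r$. For every $\eta>0$,
\[
K^2\le\eta\|\na^3v\|^2+C_\eta\big(\|\na W\|^2+r\big).
\]
\end{lemma}

\begin{proof}
By \eqref{decay} and \eqref{calc}, $\|\na^2V\|+\|\na V\|_{L^4}\le C$. H\"older's inequality and $W^{1,4}\subset L^\infty$ then give $\|N\|\le C(\|\na v\|_{L^4}+\|\na^2v\|_{L^4})$. Next, by $H^1\subset L^2\cap L^6$ and \eqref{decay},
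\[
\|\na v\|_{L^4}^2\le C\big(\|\na W\|^2+\|\na^2v\|^2+r\big),\qquad
\|\na^2v\|_{L^4}\le C\|\na^2v\|^{1/4}\|\na^2v\|_{H^1}^{3/4}.
\]
Young's inequality yields $K^2\le\frac\eta2\|\na^3v\|^2+C_\eta(\|\na^2v\|^2+\|\na W\|^2+r)$. Finally,
\[
\|\na^2v\|^2=-\int\na\Delta v:\na W+\int\Delta v\cdot\Delta\bar v\le\|\na^3v\|\,\|\na W\|+Cr,
\]
and one more use of Young's inequality finishes the proof.
\end{proof}

Recall that $g=\nu\rho^{-1}\Delta\sigma+\dv\psi$ with $\nu=2\mu+\lambda$. By the chain rule and \eqref{calc}, the norms $\|\na^2\rho\|$ and $\|\na^2\sigma\|=\|\Delta\sigma\|$ are comparable. Hence
\begin{equation}\label{equiv}
\|\na^2\rho\|+\|\na^2\sigma\|\le C(\|g\|+\|\na W\|),\qquad \|g\|\le C(\|\na^2\rho\|+\|\na W\|).
\end{equation}

\begin{lemma}\label{damping}
There is an absolutely continuous function $H(t)$, comparable to $\|g\|^2+\|\na^2v\|^2$, such that
\begin{equation}\label{H}
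H'+\alpha\big(H+\|\na^2V\|^2+\|\na^3v\|^2\big)\le C\big(\|\na W\|^2+r\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The density.} Take the Laplacian of the first equation of \eqref{sys} and the divergence of the second. Since $\dv Lu=\nu\Delta\dv u$,
\begin{align*}
D_t\Delta\sigma+\Delta\dv u&=-2\pa_iu_j\,\pa_i\pa_j\sigma-\Delta u\cdot\na\sigma,\\
D_t\dv u+R\theta\Delta\sigma+R\Delta\theta-\frac\nu\rho\Delta\dv u
&=-\pa_iu_j\,\pa_ju_i-R\na\theta\cdot\na\sigma-\frac1\rho\na\sigma\cdot Lu .
\end{align*}
Both right sides are $O(N)$, and so is $\Delta\sigma\,D_t(1/\rho)=\rho^{-1}\Delta\sigma\dv u$. Multiply the first line by $\nu/\rho$ and add the second; the third derivatives cancel. Using $\dv u=\dv\psi+a$ and $R\theta\Delta\sigma=\frac p\nu(g-\dv\psi)$, we obtain
\begin{equation}\label{geq}
D_tg+\frac p\nu\,g=\frac p\nu\dv\psi-R\Delta\theta-D_ta+O(N).
\end{equation}
By \eqref{rel}, $|D_ta|\le C(|\na\bar V|^2+|\na^2\bar V|)$. So the right side of \eqref{geq} has $L^2$ norm at most $CK$. Multiplying by $2\rho g$ and integrating, we get
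\begin{equation}\label{gest}
\frac d{dt}\int\rho g^2+\alpha\|g\|^2\le CK^2 .
\end{equation}

\emph{The velocity and temperature.} The last two equations of \eqref{sys} read $v_t=\rho^{-1}\cL v+F(\rho,v)$, where $\cL v=(Lu,\kappa\Delta\theta/c_v)$ and
\[
F=-u\cdot\na v-\Big(R\theta\na\sigma+R\na\theta,\ (\gamma-1)\theta\dv u-\frac Q{c_v\rho}\Big).
\]
One differentiation gives
\[
|\na v_t-\rho^{-1}\na\cL v|\le C\big(|\na^2\sigma|+|\na^2v|+N\big),
\]
and by \eqref{equiv} the right side has $L^2$ norm at most $C(\|g\|+K)$. We test with $-\na\cL v$. The time derivative produces $-\int\na v_t:\na\cL v=\frac12P'$, where
\[
P=\mu\|\Delta u\|^2+(\mu+\lambda)\|\na\dv u\|^2+\frac\kappa{c_v}\|\Delta\theta\|^2
\]
is comparable to $\|\na^2v\|^2$. The symbol of $-\cL$ is symmetric, with eigenvalues $\mu|\xi|^2$, $\nu|\xi|^2$ and $\kappa|\xi|^2/c_v$, so $\|\na\cL v\|\ge\alpha\|\na^3v\|$. Therefore
\begin{equation}\label{vest}
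P'+\alpha\|\na^3v\|^2\le C\big(\|g\|^2+K^2\big).
\end{equation}
These computations are valid in $X(0,T)$. For $g$, mollify in $x$ and use Friedrichs' commutator lemma, which applies because $\na u\in L^2(0,T;L^\infty)$. For $P$, it suffices that $\na v\in L^2(0,T;H^2)$ and $\na v_t\in L^2(0,T;L^2)$.

\emph{Conclusion.} Let $H=\Lambda\int\rho g^2+P$. For a large constant $\Lambda$, \eqref{gest} and \eqref{vest} give
\[
H'+\alpha\big(\|g\|^2+K^2+\|\na^3v\|^2\big)\le CK^2 .
\]
Apply Lemma \ref{interp} to the right side, with $\eta$ so small that $\|\na^3v\|^2$ is absorbed on the left. Since $H+\|\na^2V\|^2\le C(\|g\|^2+K^2)$ by \eqref{equiv}, this proves \eqref{H}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By \eqref{equiv} and \eqref{decay}, $H(0)\le C(\|U(0)\|_{H^2}^2+\ve^3)$. Integrating \eqref{H} and using Lemma \ref{entropy}, we bound $\sup H$ and the integral in \eqref{main} by $C(\|U(0)\|_{H^2}^2+\ve^{1/2})$. Moreover, $\|\na W\|^2\le\|W\|\,\|\Delta W\|\le C\|U\|(H^{1/2}+r)$, so \eqref{equiv} gives
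\begin{equation}\label{recover}
\|\na^2U\|^2\le C\big(H+\|U\|H^{1/2}+r\big).
\end{equation}
Together with $\|\na U\|^2\le\|U\|\,\|\na^2U\|$ and Lemma \ref{entropy}, this proves \eqref{main}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s4}

We use the classical local theory (cf.\ \cite{Nash,Solo} and the appendix) in the following form.

\begin{proposition}\label{local}
Suppose that at a time $t_0\ge0$ we have $\|U\|_{H^2}\le M_0$ and $\rho,\theta\ge m>0$. Then \eqref{sys} has a unique solution with these data, $U\in X(t_0,t_0+T)$ and $\rho,\theta\ge m/2$, where $T=T(M_0,m)>0$ does not depend on $t_0$.
\end{proposition}

Choose $\ve_0\le\chi/2$ with $C_*(\ve_0^2+\ve_0^{1/2})\le\chi^2/4$. As long as the continuous function $\|U(t)\|_{H^2}$ is at most $\chi$, Proposition \ref{apriori} shows that it is at most $\chi/2$. It therefore never reaches $\chi$, and Proposition \ref{local} extends the solution uniquely to all times. Now \eqref{main} holds for every $T$, which gives \eqref{class}.

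By \eqref{H}, $H'+\alpha H$ is bounded above by a function in $L^1(0,\infty)$, so $H(t)\to0$. By \eqref{recover}, $\|\Delta U(t)\|\to0$. For any $\ell\ge1$, Fourier inversion and the Cauchy--Schwarz inequality give
\[
\|U\|_{L^\infty}\le\omega(\ell)\big(\|U\|+\ell\|\Delta U\|\big),\qquad
\omega(\ell)^2=\frac1{2\pi}\sum_{k\in(2\pi\mathbb Z)^2}\int_{\mathbb R}\frac{d\xi}{\big(1+\ell(\xi^2+|k|^2)\big)^2}<\infty .
\]
Hence $\limsup_{t\to\infty}\|U(t)\|_{L^\infty}\le\chi\,\omega(\ell)$. By dominated convergence, $\omega(\ell)\to0$ as $\ell\to\infty$. This proves \eqref{limit} and the theorem. \qed

\appendix
\section{Local existence}

We recall the usual proof of Proposition \ref{local}. Only the uniform $H^k$ bounds of Lemma \ref{profile} enter, so we may take $t_0=0$. Let $T\le1$ and $Z^k=C([0,T];H^k)\cap L^2(0,T;H^{k+1})$. Let $B$ be the closed subset of $Z^1$ of functions with norm at most $M$ in $L^\infty H^2\cap L^2H^3$. For $\tilde W=(\tilde\psi,\tilde\zeta)\in B$, put $\tilde v=(\tilde u,\tilde\theta)=\bar v+\tilde W$ and solve in turn, with the given data and $\rho=\bar\rho+\phi$,
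\[
\phi_t+\dv(\phi\tilde u)=-\dv(\bar\rho\tilde\psi),\qquad
W_t-\rho^{-1}\cL W=f:=F(\rho,\tilde v)+\rho^{-1}\cL\bar v-\bar v_t .
\]

The first problem is the continuity equation with velocity $\tilde u$, and $\int_0^T(\|\na\tilde u\|_{H^2}+\|\tilde\psi\|_{H^3})dt\le C_MT^{1/2}$. For small $T$, linear transport theory gives $\phi\in C([0,T];H^2)$, $\|\phi\|_{H^2}\le2M_0+1$ and $\rho\ge m/2$. For the second problem, testing with $\cL W$, and testing its gradient with $\na\cL W$, gives
\[
\|W\|_{Z^k}\le C_0\big(\|W(0)\|_{H^k}+\|f\|_{L^2H^{k-1}}\big),\qquad k=1,2,
\]
with $C_0=C_0(M_0,m)$. The commutator is at most $C\|\na\rho\|_{L^4}\|\na^2W\|_{L^4}$ and is absorbed by interpolation. Solvability follows by the method of continuity from the case $\rho\equiv1$.

As in Lemma \ref{interp}, $\|f\|_{H^1}\le C_M(1+\|\tilde W\|_{H^3}^{3/4})$, so $\|f\|_{L^2H^1}\le C_MT^{1/8}$. With $M=C_0(M_0+1)$ and $T$ small, $\tilde W\mapsto W$ maps $B$ into $B\cap Z^2$.

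Denote by $[\,\cdot\,]$ the difference of the quantities belonging to two elements of $B$. The transport equation gives $\|[\phi]\|_{L^\infty H^1}\le C_MT^{1/2}\|[\tilde W]\|_{Z^1}$. The source $[f]+[\rho^{-1}]\cL W$ in the equation for $[W]$ has $L^2L^2$ norm at most
\[
C_M\big(\|[\phi]\|_{L^\infty H^1}+\|[\tilde W]\|_{L^2W^{1,4}}\big)\le C_MT^{1/8}\|[\tilde W]\|_{Z^1}.
\]
So the map is a contraction in $Z^1$ for small $T$, and its fixed point is a solution. Any solution in $X(0,T)$ is a fixed point for some $M$, which gives uniqueness. Finally, $\zeta$ is bounded in $L^\infty H^2$ and $\zeta_t$ in $L^2L^2$, so interpolation gives $\theta\ge m/2$ for small $T$. \qed

\end{document}
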